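\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[defin]{Example}
\newtheorem{remark}[defin]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\End}{End}

\begin{document}
\title{\textsc{A Short Proof of the Presentation of Reconstruction Algebras of Type $A$}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 Mathematics Subject Classification 16S38, 13C14, 14E16}

\begin{abstract}
Wemyss proved that the endomorphism ring of the special Cohen-Macaulay modules of the singularity $\frac{1}{r}(1,a)$ is the reconstruction algebra $A_{r,a}$, which is given by an explicit quiver with relations. We give a short, self-contained proof. The arrows are found by one division with remainder, and the relations by one induction on degree.
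\end{abstract}
\maketitle

\section{Introduction}
A resolution of singularities can often be replaced by a non-commutative ring, and to compute with such a ring one wants generators and relations. For a finite subgroup of $SL(2,\C)$ these are supplied by the preprojective algebra of an extended Dynkin diagram. For a cyclic group $G=\frac{1}{r}(1,a)\leq GL(2,\C)$ they are supplied by Wemyss's reconstruction algebra $A_{r,a}$, whose quiver and relations are read off from the dual graph of the minimal resolution of $\C^2/G$. The main theorem of \cite{WA} says that
\[
A_{r,a}\cong\End_{\C[x,y]^G}(T_{r,a}),
\]
where $T_{r,a}$ is the sum of the indecomposable special Cohen-Macaulay (CM) modules. The results of that paper on the centre, the derived category and the global dimension of $A_{r,a}$ rest on this isomorphism. The presentation has since been used to study singularity categories \cite{KK} and deformations \cite{Mak}.

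The proof in \cite[\S3]{WA} is long. It rewrites the generators of the invariant ring by Riemenschneider duality, locates each of them as a cycle at each vertex, and then factors the remaining maps by a case analysis, two inductions and a duality argument. The relations are obtained by cutting an infinite `web of paths' into squares.

Here we prove the same theorem, for all $r$ and $a$ (Theorem~\ref{main}), by looking only at the \emph{first arrow} of a path. The maps between the special modules are spanned by monomials, each arrow is labelled by a monomial, and we show that
\begin{itemize}
\item every non-constant monomial map leaving a vertex is divisible by the label of an arrow leaving that vertex (Lemma~\ref{first}). Hence the arrows generate.
\item any two arrows which qualify are joined by a chain of relations whose labels also divide the monomial (Proposition~\ref{unique}). Hence, by induction on degree, the relations suffice.
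\end{itemize}
The argument uses neither the generators of the invariant ring or of the special modules, nor the continued fraction of $\frac{r}{r-a}$, nor any geometry or homological algebra. It therefore works over any commutative ground ring (Remark~\ref{base}).

Section 2 recalls the definition of $A_{r,a}$, in a form which needs no division into cases, and Section 3 contains the proof. For both paths and homomorphisms, $fg$ means $f$ followed by $g$. All congruences are modulo $r$.

Two other descriptions of the endomorphism ring should be mentioned. Craw \cite{Craw} presents it as a bound quiver of sections on the minimal resolution, where the relations are by definition all differences of parallel paths with equal labels. Wemyss \cite{WGL} computes the \emph{number} of arrows and relations for every complete rational surface singularity, using Van den Bergh's derived equivalence \cite{VdB}, Riemann-Roch and Serre duality. This count can be used to certify an explicit list of relations, as is done for dihedral groups in \cite{WD}. That method reaches non-toric singularities, which ours does not, but it needs far more machinery.

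The quiver, the relations and the labels below are all due to Wemyss, and Lemma~\ref{first} is a version of \cite[Lemma 3.9]{WA} with a different proof. We also borrow three standard ideas. Lemma~\ref{box} is the classical lattice picture of a continued fraction (see \cite[\S2.6]{Ful}). The syzygies of a monomial ideal in two variables come from neighbouring corners of its staircase \cite[\S3.1]{MS}. Finally, connecting the possible first factors and inducting on degree is a familiar way to find generators of toric ideals (see for example \cite{DJ}). What we contribute is the direct proof of Lemma~\ref{first}, and the observation that these ideas then give the whole presentation.

\section{The Reconstruction Algebra and its Relations}
Fix coprime integers $r>a\geq 1$, and let
\[
\frac{r}{a}=\alpha_1-\frac{1}{\alpha_2-\frac{1}{\cdots}}=[\alpha_1,\hdots,\alpha_n],\qquad \alpha_p\geq 2,
\]
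be the Jung-Hirzebruch continued fraction. The quiver $Q$ has vertices $0,1,\hdots,n$ arranged in a circle, and $n+1$ is another name for the vertex $0$. For $0\leq p\leq n$ there are an \emph{anticlockwise} arrow $a_{p,p+1}\colon p\to p+1$ and a \emph{clockwise} arrow $c_{p+1,p}\colon p+1\to p$. For $1\leq p\leq n$ there are also $\alpha_p-2$ \emph{extra} arrows $p\to 0$. Given distinct vertices $p$ and $q$, let $A_{p,q}$ and $C_{p,q}$ be the shortest paths from $p$ to $q$ made of anticlockwise and of clockwise arrows respectively.

The arrows leaving $0$ are $a_{0,1}$ and $c_{0,n}$. We list the $\alpha_p$ arrows leaving a vertex $p\neq 0$ as
\[
b_{p,0}=c_{p,p-1},\qquad \underbrace{b_{p,1},\ \hdots,\ b_{p,\alpha_p-2}}_{\text{extra}},\qquad b_{p,\alpha_p-1}=a_{p,p+1}.
\]
We list those $b_{p,t}$ which end at $0$, in the lexicographic order of $(p,t)$, as
\[
k_0=b_{1,0},\qquad \underbrace{k_1,\ \hdots,\ k_\gamma}_{\text{extra}},\qquad k_{\gamma+1}=b_{n,\alpha_n-1},
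\]
where $\gamma=\sum(\alpha_p-2)$. Let $h(p,t)$ be the head of $b_{p,t}$ and let $l_s$ be the tail of $k_s$. There is one relation for each pair of neighbours in each of these lists.

\begin{defin}\label{def}
The reconstruction algebra $A_{r,a}$ is the quotient of $\C Q$ by the relations
\begin{align}
b_{p,t-1}\,A_{h(p,t-1),p}&=b_{p,t}\,C_{h(p,t),p} &&(1\leq p\leq n,\ \ 1\leq t\leq\alpha_p-1),\label{relp}\\
A_{0,l_s}\,k_s&=C_{0,l_{s+1}}\,k_{s+1} &&(0\leq s\leq\gamma).\label{rel0}
\end{align}
\end{defin}
Both sides of \eqref{relp} are cycles at $p$, and both sides of \eqref{rel0} are cycles at $0$.

\begin{remark}
These are exactly the relations of \cite[Definition 2.3]{WA}. For $n\geq 2$, `Step $p$' there consists of the relations \eqref{relp} at $p$, together with those relations \eqref{rel0} for which $l_{s+1}=p$. For $n=1$, the arrows called $a_1,a_2$ there are our $c_{0,1},a_{0,1}$, and those called $c_1,c_2,k_1,\hdots,k_{\alpha_1-2}$ are our $b_{1,0},\hdots,b_{1,\alpha_1-1}$.
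\end{remark}

\begin{example}\label{ex1}
Following \cite{WA}, take $\frac{40}{11}=[4,3,4]$. The arrows leaving vertex $2$ are $c_{2,1}$, $k_3$ and $a_{2,3}$, so the relations at this vertex are
\[
c_{2,1}a_{1,2}=k_3c_{0,3}c_{3,2}\qquad\text{and}\qquad k_3a_{0,1}a_{1,2}=a_{2,3}c_{3,2}.
\]
The relations at $0$ which involve $k_3$ are $a_{0,1}k_2=c_{0,3}c_{3,2}k_3$ and $a_{0,1}a_{1,2}k_3=c_{0,3}k_4$.
\end{example}

\section{Maps Between Special Cohen-Macaulay Modules}
The group $G=\frac{1}{r}(1,a)$ is generated by $x\mapsto\varepsilon x$, $y\mapsto\varepsilon^ay$, with $\varepsilon$ a primitive $r^{th}$ root of unity. Give the monomial $x^uy^v$ the \emph{weight} $u+av\in\Z/r\Z$, and let $S_t\subseteq\C[x,y]$ be the span of the monomials of weight $t$. Each $S_t$ is a module over $R=S_0=\C[x,y]^G$.

\begin{defin}
Define $w_p=(i_p,j_p)\in\Z^2$ for $0\leq p\leq n+1$ by
\[
w_0=(r,0),\qquad w_1=(a,1),\qquad w_{p+1}=\alpha_pw_p-w_{p-1},
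\]
and put $T_{r,a}=\bigoplus_{p=0}^{n}S_{i_p}$.
\end{defin}
Wunram \cite{Wun} showed that the summands $S_{i_p}$ are exactly the special modules among the $S_t$. This explains the interest of $T_{r,a}$, but it is not used below.

The recursion for the $i_p$ is the Euclidean algorithm which produces the continued fraction, and the $j_p$ increase because $\alpha_p\geq 2$. By induction on $p$,
\begin{equation}\label{det}
i_p\equiv aj_p\qquad\text{and}\qquad i_pj_{p+1}-i_{p+1}j_p=r.
\end{equation}
Taking $p=n$ to find $j_{n+1}$, we have
\[
r=i_0>i_1>\hdots>i_n=1>i_{n+1}=0,\qquad 0=j_0<j_1=1<\hdots<j_{n+1}=r.
\]
In particular $S_{i_0}=S_{i_{n+1}}=R$. The following description of the maps is well known.

\begin{lemma}\label{hom}
The $R$-linear maps $S_{i_p}\to S_{i_q}$ are the multiplications by elements of $S_{i_q-i_p}$.
\end{lemma}
\begin{proof}
Let $f$ be such a map and let $g\in S_{i_p}$. Since $x^r$ and $x^{r-i_p}g$ lie in $R$, we have $x^rf(g)=f(x^rg)=x^{r-i_p}gf(x^{i_p})$, and so $x^{i_p}f(g)=gf(x^{i_p})$. The choice $g=y^{j_p}$ shows that $x^{i_p}$ divides $f(x^{i_p})$, and $f$ is multiplication by the quotient. The converse is clear.
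\end{proof}

For a monomial $m$, write $m\colon p\to q$ if $m$ has weight $i_q-i_p$. By Lemma~\ref{hom}, the monomials $m\colon p\to q$, taken over all pairs of vertices, form a basis of $\End_R(T_{r,a})$. Note that if $m'\colon p\to p'$ divides $m\colon p\to q$, then $m/m'\colon p'\to q$.

Give the arrows of $Q$ the \emph{labels}
\begin{align}
c_{p+1,p}&\mapsto x^{i_p-i_{p+1}},\qquad a_{p,p+1}\mapsto y^{j_{p+1}-j_p} &&(0\leq p\leq n),\notag\\
b_{p,t}&\mapsto x^{i_{p-1}-(t+1)i_p}\,y^{tj_p-j_{p-1}} &&(1\leq t\leq\alpha_p-2).\label{extra}
\end{align}
The exponents in \eqref{extra} are positive, being at least $i_p-i_{p+1}$ and $j_p-j_{p-1}$ respectively. By \eqref{det}, an arrow from $p$ to $q$ is labelled by a monomial $p\to q$. Labelling a path by the product of the labels of its arrows therefore defines a homomorphism
\[
\phi\colon\C Q\to\End_R(T_{r,a}).
\]
We first prove that $\phi$ is surjective. This needs one fact about the lattice $N=\{(u,v)\in\Z^2: u\equiv av\}$.

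\begin{lemma}\label{box}
Let $1\leq p\leq n$. No point $(u,v)\in N$ satisfies $0<u<i_{p-1}$ and $0\leq v<j_p$.
\end{lemma}
\begin{proof}
Since $N$ has index $r$ in $\Z^2$, \eqref{det} shows that each pair $w_s,w_{s+1}$ is a basis of $N$. The cones spanned by these pairs cover the first quadrant, as $w_0=(r,0)$ and $w_{n+1}=(0,r)$. So a non-zero point $(u,v)\in N$ with $u,v\geq 0$ is a non-negative integer combination of one such pair, and hence $u\geq i_s$ and $v\geq j_s$ for some $s$. If $s<p$ then $u\geq i_{p-1}$, and if $s\geq p$ then $v\geq j_p$.
\end{proof}

\begin{lemma}\label{first}
Let $0\leq p,q\leq n$. Every monomial $m\colon p\to q$ other than $1$ is divisible by the label of an arrow leaving $p$.
\end{lemma}
\begin{proof}
The arrows leaving $0$ are labelled $x$ and $y$, so assume $p\neq 0$. Write $m=x^uy^v$, so that $i_q\equiv i_p+u+av$. We may assume that $v<j_{p+1}-j_p$, since otherwise $a_{p,p+1}$ will do. Then $u>0$, for $u=0$ would give $j_q\equiv j_p+v$ with $j_p<j_p+v<j_{p+1}$, which is impossible.

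Now divide with remainder:
\[
v+j_{p-1}=tj_p+e,\qquad 0\leq e<j_p.
\]
The bound on $v$ gives $0\leq t\leq\alpha_p-2$, and we claim that $b_{p,t}$ will do. The exponent of $y$ in its label is $\max(0,tj_p-j_{p-1})\leq v$, and the exponent of $x$ is $i_{p-1}-(t+1)i_p$. So if the claim fails, then $d=i_{p-1}-(t+1)i_p-u$ satisfies $0<d<i_{p-1}-i_p$. Moreover
\[
d+i_q\equiv i_{p-1}-ti_p+av\equiv a(j_{p-1}-tj_p+v)=ae,
\]
so $w=(d+i_q,e)$ lies in $N$. But then Lemma~\ref{box} is contradicted by the point
\begin{align*}
w&=(d+i_q,\ e) &&\text{if } q\geq p,\\
w-w_q&=(d,\ e-j_q) &&\text{if } q<p\text{ and }e\geq j_q,\\
w-w_q+w_p&=(d+i_p,\ e-j_q+j_p) &&\text{if } q<p\text{ and }e<j_q.\qedhere
\end{align*}
\end{proof}

\begin{prop}\label{exist}
Every monomial $m\colon p\to q$ is the label of a path from $p$ to $q$.
\end{prop}
\begin{proof}
If $m=1$ then $p=q$, and we take the trivial path. Otherwise divide $m$ by the label given by Lemma~\ref{first}, and induct on the degree.
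\end{proof}

We turn to the relations. For $1\leq p\leq n$ and $1\leq t\leq\alpha_p-1$ put
\[
z_{p,t}=x^{i_{p-1}-ti_p}\,y^{tj_p-j_{p-1}}.
\]
The role of these monomials is best seen in a picture, drawn in the style of \cite{Ito}.

\begin{example}
In Example~\ref{ex1} the vertices $0,1,2,3$ have weights $0,11,4,1$. Starting from vertex $2$, we write the weight $4+u+11v$ reached by $x^uy^v$ in position $(u,v)$:
\[
\begin{array}{c|cccccccc}
y^7&\boxed{1}&2&3&\underline{4}\\
y^6&30&31&32&33\\
y^5&19&20&21&22\\
y^4&8&9&10&11\\
y^3&37&38&39&\boxed{0}&1&2&3&\underline{4}\\
y^2&26&27&28&29&30&31&32&33\\
y&15&16&17&18&19&20&21&22\\
1&4&5&6&7&8&9&10&\boxed{11}\\ \hline
&1&x&x^2&x^3&x^4&x^5&x^6&x^7
\end{array}
\]
The boxes mark the labels $x^7$, $x^3y^3$ and $y^7$ of the arrows leaving vertex $2$. Lemma~\ref{first} says that none of $0,11,4,1$ occurs strictly under their staircase, except at the origin. The least common multiples of neighbouring boxes are underlined. They are $z_{2,1}=x^7y^3$ and $z_{2,2}=x^3y^7$, the labels of the two relations at vertex $2$.
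\end{example}

\begin{lemma}\label{labels}
\textnormal{(i)} Both sides of \eqref{relp} have label $z_{p,t}$. In particular, $z_{p,t}$ has the same exponent of $x$ as the label of $b_{p,t-1}$, and the same exponent of $y$ as the label of $b_{p,t}$.\\
\textnormal{(ii)} The two sides of \eqref{rel0} have the same label, and every $z_{p,t}$ is the label of one of the relations \eqref{rel0}.
\end{lemma}
\begin{proof}
(i) The cycles $c_{p,p-1}a_{p-1,p}$ and $a_{p,p+1}c_{p+1,p}$ have labels
\begin{equation}\label{ends}
x^{i_{p-1}-i_p}y^{j_p-j_{p-1}}=z_{p,1}\qquad\text{and}\qquad x^{i_p-i_{p+1}}y^{j_{p+1}-j_p}=z_{p,\alpha_p-1}.
\end{equation}
An extra arrow $b_{p,t}$ has label $z_{p,t}/x^{i_p}=z_{p,t+1}/y^{j_p}$, whilst $C_{0,p}$ and $A_{0,p}$ have labels $x^{i_p}$ and $y^{j_p}$. This accounts for both sides of every relation \eqref{relp}.

(ii) Write $k_s=b_{p,t}$ and $k_{s+1}=b_{p',t'}$. As $j_0=i_{n+1}=0$, the formula \eqref{extra} holds for $k_0$ and $k_{\gamma+1}$ too. So the two sides of \eqref{rel0} have labels $z_{p,t+1}$ and $z_{p',t'}$. If $p=p'$, then $t'=t+1$. If $p<p'$, then $t=\alpha_p-2$, $t'=1$, and $\alpha_q=2$ whenever $p<q<p'$, so \eqref{ends} gives
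\[
z_{p,\alpha_p-1}=z_{p+1,1}=\hdots=z_{p',1}.
\]
In either case the two labels agree, and they equal every $z$ whose index is lexicographically greater than $(p,t)$ and at most $(p',t')$. As $s$ varies these intervals cover all indices, since $k_0=b_{1,0}$ and $k_{\gamma+1}=b_{n,\alpha_n-1}$.
\end{proof}

\begin{prop}\label{unique}
Any two paths from $p$ to $q$ with the same label $m$ are equal in $A_{r,a}$.
\end{prop}
\begin{proof}
We induct on the degree of $m$, for all $p$ and $q$ at once. Only trivial paths have label $1$, so let $m\neq 1$. Suppose that $b$ is an arrow leaving $p$ whose label divides $m$. By Proposition~\ref{exist}, some path from $p$ to $q$ with label $m$ begins with $b$. By the inductive hypothesis, applied to what follows $b$, all such paths give the same element $[b]$ of $A_{r,a}$. We must show that $[b]$ does not depend on $b$. For this we use the following observation.
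\begin{itemize}
\item[$(*)$] If the two sides of a relation at $p$ begin with $b$ and $b'$, and their label $z$ divides $m$, then $[b]$ and $[b']$ are defined and equal.
\end{itemize}
Indeed, follow both sides of the relation by a path with label $m/z\colon p\to q$, which exists by Proposition~\ref{exist}.

\emph{Case 1: $p\neq 0$.} Suppose that the labels of $b_{p,s}$ and $b_{p,s'}$ divide $m$, where $s<s'$. As $t$ grows, the exponent of $x$ in $z_{p,t}$ falls and that of $y$ rises. So Lemma~\ref{labels}(i) shows that $z_{p,t}$ divides $m$ whenever $s<t\leq s'$, and $(*)$ gives $[b_{p,s}]=[b_{p,s+1}]=\hdots=[b_{p,s'}]$.

\emph{Case 2: $p=0$.} We must show that $[a_{0,1}]=[c_{0,n}]$ when $xy$ divides $m$. The two sides of every relation \eqref{rel0} begin with these two arrows, so by $(*)$ and Lemma~\ref{labels}(ii) it is enough to find some $z_{l,t}$ dividing $m$. If $x^r$ divides $m$, take $z_{1,1}=x^{r-a}y$. Otherwise choose a path with label $m$ beginning with $c_{0,n}$. Since $y$ divides $m$ but $x^r$ does not, this path leaves the clockwise circle before returning to $0$. Thus it begins with $C_{0,l}b_{l,t}$ for some $l\neq 0$ and $t\geq 1$. This initial segment has label $z_{l,t}$ if $b_{l,t}$ is an extra arrow, and $x^{i_{l+1}}z_{l,t}$ if $b_{l,t}=a_{l,l+1}$. Hence $z_{l,t}$ divides $m$.
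\end{proof}

Putting the two propositions together gives Wemyss's theorem \cite[Theorem 3.24]{WA}.

\begin{thm}\label{main}
For every $G=\frac{1}{r}(1,a)$, the map $\phi$ induces an isomorphism
\[
A_{r,a}\cong\End_{\C[x,y]^G}(T_{r,a}).
\]
\end{thm}
\begin{proof}
By Lemma~\ref{labels}, $\phi$ factors through $A_{r,a}$. Using Proposition~\ref{exist}, choose for each monomial $m\colon p\to q$ one path from $p$ to $q$ with label $m$. These paths span $A_{r,a}$ by Proposition~\ref{unique}, and $\phi$ carries them bijectively onto a basis of $\End_R(T_{r,a})$ by Lemma~\ref{hom}.
\end{proof}

\begin{remark}\label{base}
The modules $S_t$ were defined by a grading, and in the proof we only ever divided by monomials. So the theorem and its proof hold with $\C$ replaced by any commutative ring $K$, provided that $\C[x,y]^G$ is read as the weight zero part of $K[x,y]$. This includes $K=\Z$ and fields whose characteristic divides $r$.
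\end{remark}

\end{document}
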